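\documentclass[parskip=full, twoside=false]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\DEC}{\mathcal{I}^{>}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\upd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
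\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{Positive Scalar Curvature and the Passage from Big Bang to Big Crunch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a closed manifold $M$, the space of initial data sets satisfying the strict dominant energy condition has a path-component $C^+$ of rapidly expanding data and a path-component $C^-$ of rapidly contracting data.
They agree if $M$ carries a metric of positive scalar curvature, and Glöckle proved that they differ if $M$ is an enlargeable spin manifold.
We show that in every dimension $n \geq 2$ other than $4$, the equality $C^+ = C^-$ is equivalent to the existence of a positive scalar curvature metric.
No spin structure, orientation or upper bound on the dimension is needed.
In dimension $4$ the equivalence is false: we construct a manifold with $C^+ = C^-$ that is not even homotopy equivalent to one of positive scalar curvature.
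In that dimension, $C^+ = C^-$ still implies positive scalar curvature after adding copies of $S^2 \times S^2$.
\end{abstract}

\section{Introduction}
Whether an expanding closed universe can recollapse depends on the topology of space.
The link is provided by the constraint equations of general relativity.
A spacelike hypersurface $M$ of a time-oriented spacetime inherits a Riemannian metric $g$ and a second fundamental form $k$, and this \emph{initial data set} determines the energy density $\rho$ and the momentum density $j$ through
\begin{equation} \label{eq:CE}
	2\rho = \scal^g + (\tr k)^2 - |k|^2, \qquad j = \div k - \upd \tr k.
\end{equation}
The \emph{strict dominant energy condition} asks that $\rho > |j|$.
If it holds on a slice with $\tr k \equiv 0$, then $g$ has positive scalar curvature (psc).
So a universe with a moment of maximal expansion has severely restricted topology, cf.~\cite{BGT}.

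In general, however, different regions may turn from expansion to contraction at different times, and they may do so repeatedly.
Glöckle \cite{Gl1,Gl2} formulated a version of the problem that allows for this.
Let $M$ be closed and connected, of dimension $n \geq 2$, and let $\DEC(M)$ be the space of initial data sets with $\rho > |j|$.
The pairs $(g,\tau g)$ with $\tau$ a large constant lie in one path-component $C^+$ of $\DEC(M)$, which models the time shortly after a big bang.
The pairs $(g,-\tau g)$ lie in a path-component $C^-$, which models the approach to a big crunch.
If $g$ is psc, then $\tau$ can be moved through zero, and so $C^+ = C^-$.
The question is to what extent the converse holds.

The known partial converses come from the index theory of the Dirac--Witten operator and require $M$ to be spin.
Glöckle showed that $C^+ \neq C^-$ if $\alpha(M) \neq 0$ \cite{Gl1}, and then that the same holds if $M$ is $\hat A$-area-enlargeable \cite{Gl2}.
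Ammann and Glöckle \cite{AG} carried the index method over to the non-strict energy condition, and Gicquaud and Glöckle \cite{GG} recently applied it to vacuum data.
We are not aware of an earlier result that produces a psc metric from the equality $C^+ = C^-$.
Here we decide the converse in every dimension.

\begin{Main}[Theorem \ref{Thm:Main}]
Let $M$ be a closed connected manifold of dimension $n \geq 2$.
\begin{enumerate}
	\item[(i)] If $n \neq 4$, then $C^+ = C^-$ if and only if $M$ admits a psc metric.
	\item[(ii)] If $n = 4$ and $C^+ = C^-$, then $M \,\#\, l(S^2 \times S^2)$ admits a psc metric for some $l \geq 0$.
	\item[(iii)] There is a closed connected oriented $4$-manifold with $C^+ = C^-$ that is not homotopy equivalent to any closed psc manifold.
\end{enumerate}
\end{Main}

Thus for $n \neq 4$ every obstruction to psc separates $C^+$ from $C^-$.
Examples are the minimal hypersurface obstruction \cite{SY79}, which needs no spin structure, and the higher $\hat A$-genera of manifolds with spin universal cover \cite{MWXYZ}.
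The theorem contains the main result of \cite{Gl2}, also for $n = 4$.
Indeed, $\hat A$-area-enlargeable spin manifolds carry no psc metric \cite{GL83}, and in dimension $4$ this class is closed under connected sum with $S^2 \times S^2$.
Part (iii) also gives a negative answer to a question from \cite{GG} about data of constant mean curvature, see Corollary \ref{Cor:CMC}.
We do not characterize the $4$-manifolds with $C^+ = C^-$; in particular, no converse of (ii) is claimed.

The idea of the proof of (i) and (ii) is as follows.
Along a path from $C^-$ to $C^+$ we solve Schoen and Yau's regularized Jang equation \cite{SY81}.
Following Brendle and Wang \cite{BW}, we keep the regularization parameter positive, so that the solutions are smooth in all dimensions.
A conformal change then yields metrics $\hat g_t$ and functions $\Theta_t$ such that $\hat g_t$ is psc in the band where $|\Theta_t|$ is small.
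(Graph deformations followed by a conformal change are also used in \cite{MWXYZ}, building on preprints of OpenAI.)
As $t$ varies, this band sweeps across $M$, though not monotonically.
We trim it to a domain with smooth mean convex boundary, using Gromov's $\mu$-bubbles \cite{Gr19}.
Their singularities do no harm, since we need only their mean convexity, and this survives smoothing \cite{Gr14}.
The main step is to glue the bands for many successive times along alternating sides, like the pleats of an accordion.
This gives a closed psc hypersurface separating the ends of $M \times \R$.
From there we get back to $M$ by a known surgery argument, cf.~\cite{Ra,CRZ}.

Part (iii) exploits the lack of monotonicity.
If $P$ and $P \,\#\, Y$ are psc, then a single summand $P$ can turn around any number of summands $Y$, one after another.
On the other hand, the decomposition theorem of Bamler, Li and Mantoulidis \cite{BLM} implies a lower bound for the Euler characteristic of certain psc $4$-manifolds.
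We find a manifold $Y$ for which this bound is violated once there are enough summands.

The Jang equation and the metrics $\hat g_t$ are the subject of Section \ref{Sec:Jang}.
Section \ref{Sec:Domains} provides the mean convex domains, which are glued in Section \ref{Sec:Fold}.
The four-dimensional example is built in Section \ref{Sec:Four}, and Section \ref{Sec:Main} completes the proof of the main theorem.
The smoothing lemma is proved in the appendix.

\section{Initial data sets and the regularized Jang equation} \label{Sec:Jang}
Throughout, $M$ is a closed connected smooth manifold of dimension $n \geq 2$, and $\Delta = \div \nabla$.
We will freely use the surgery theorem \cite{GL80b,SY79}: the existence of a psc metric is preserved by surgeries of codimension at least $3$.

\begin{Def}
An \emph{initial data set} on $M$ is a pair $(g,k)$ of a Riemannian metric and a symmetric $2$-tensor.
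We write $\DEC(M)$ for the set of those pairs for which the quantities \eqref{eq:CE} satisfy $\rho > |j|$ everywhere, and give it the $C^\infty$-topology.
\end{Def}

For a function $\tau$, the pair $(g,\tau g)$ belongs to $\DEC(M)$ exactly if
\begin{equation} \label{eq:PureTrace}
	\scal^g + n(n-1)\tau^2 > 2(n-1)|\upd \tau|.
\end{equation}
On a compact family of metrics this holds for all constants $\tau$ of large absolute value.
As the space of metrics is convex, the components $C^\pm$ are well defined.

From now until the end of Section \ref{Sec:Fold} we assume $C^+ = C^-$.
We fix a continuous path $(g_t,k_t)_{t \in [0,1]}$ in $\DEC(M)$ with $k_0 = -\tau g_0$ and $k_1 = \tau g_1$ for a constant $\tau > 0$.
We also fix $\delta, \kappa > 0$ such that
\[
	\rho - |j| \geq 4\delta \qquad\text{and}\qquad n|k| \leq \kappa
\]
along the path.
The index $t$ is often suppressed.
Our constructions depend on a parameter $\eps \in (0,1)$.
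The letter $c$ denotes positive constants that may change from line to line and depend on the path, but not on $t$ or $\eps$.

For $u \in C^\infty(M)$ put $W = (1+|\upd u|_g^2)^{1/2}$ and $\check g = g + \upd u \otimes \upd u$.
Then $\check g$ is the induced metric of the graph of $u$ in $M \times \R$, and $A = W^{-1}\nabla^2 u$ is its second fundamental form, where $\nabla$ refers to $g$.
We have $g \leq \check g \leq W^2 g$, $\upd\vol_{\check g} = W \upd\vol_g$ and $|\tr^{\check g} k| \leq \kappa$.
The regularized Jang equation is
\begin{equation} \label{eq:Jang}
	\tr^{\check g}(A - k) = \eps u.
\end{equation}
The next lemma goes back to \cite{SY81}. We recall the proof because the dependence on $\eps$ matters.

\begin{Lem} \label{Lem:Jang}
Equation \eqref{eq:Jang} has a unique smooth solution $u_t$, and $t \mapsto u_t$ is continuous in the $C^\infty$-topology.
The function $\Theta_t = \eps u_t$ satisfies
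\[
	|\Theta_t| \leq \kappa, \qquad |\upd\Theta_t|_{g_t} \leq c, \qquad \Theta_0 \equiv n\tau, \qquad \Theta_1 \equiv -n\tau.
\]
In particular, $W \leq c/\eps$.
\end{Lem}
\begin{proof}
Evaluating \eqref{eq:Jang} at the extrema of $u$ gives $\eps|u| \leq \kappa$.
At a maximum of $|\upd u|^2$ we have $\nabla_{\nabla u}\nabla u = 0$, so $W$ and $\check g$ have vanishing derivative in the direction $\nabla u$.
Moreover $\nabla^2|\upd u|^2 \leq 0$ there, and commuting derivatives gives $\nabla_{\nabla u}\nabla^2 u \leq c|\upd u|^2 g$.
Differentiating \eqref{eq:Jang} in the direction $\nabla u$ at this point, we find
\[
	\eps|\upd u|^2 \leq cW^{-1}|\upd u|^2 + c|\upd u| \leq c|\upd u|.
\]
This is the gradient bound.

Both bounds hold uniformly when $k$ is replaced by $sk$ with $s \in [0,1]$.
For fixed $\eps$, the Hölder estimate for the gradient and Schauder theory \cite[Ch.~6, 13]{GT} then bound all derivatives of $u$.
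The linearization of $u \mapsto \tr^{\check g}(A-sk) - \eps u$ is elliptic with zeroth order coefficient $-\eps$, hence invertible.
The continuity method, starting from $u = 0$ at $s = 0$, gives a solution.
Uniqueness follows by considering the extrema of the difference of two solutions.
Together with the derivative bounds, it implies continuity in $t$.
For $t = 0,1$ the solutions are the constants $\pm n\tau/\eps$.
\end{proof}

Let $\omega = W^{-1}k(\nabla u,\cdot)$ and $\Xi = \upd\log W - \omega$. Note that $|\omega|_{\check g} \leq \kappa$.
The Schoen--Yau identity \cite{SY81}, in the form used in \cite{BW} for arbitrary dimension, states that a solution of \eqref{eq:Jang} satisfies
\begin{align*}
	\tfrac12\scal^{\check g} - |\Xi|_{\check g}^2 + \div^{\check g}\Xi
	&= \tfrac12|A-k|_{\check g}^2 + \rho - W^{-1}j(\nabla u) \\
	&\quad + \eps W^{-1}|\upd u|_g^2 + \tfrac12\Theta^2 + \Theta\tr^{\check g}k.
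\end{align*}
With $\Lambda = \kappa^2/(4\delta)$, the right hand side is at least $4\delta - \kappa|\Theta| \geq 3\delta - \Lambda\Theta^2$.
On the other hand, the mean curvature $H = \tr^{\check g}A$ of the graph satisfies $|H| \leq 2\kappa$, so the Gauß equation gives $\scal^{\check g} \leq c + H^2 - |A|_{\check g}^2 \leq c$.
Hence the function $V = \frac12\scal^{\check g} + \Lambda\Theta^2 - 2\delta$ obeys
\begin{equation} \label{eq:V}
	|\Xi|_{\check g}^2 - \div^{\check g}\Xi + \delta \leq V \leq c.
\end{equation}
We use $V$ to define a conformal factor with bounds that are polynomial in $1/\eps$.

\begin{Lem} \label{Lem:phi}
The equation $-\Delta^{\check g}\phi + V\phi = 1$ has a unique solution $\phi_t$, which depends continuously on $t$ in the $C^\infty$-topology. It satisfies $c^{-1} \leq \phi \leq c\,\eps^{-1-3n/2}$.
\end{Lem}
\begin{proof}
By \eqref{eq:V} and integration by parts, every $\zeta \in H^1(M)$ satisfies
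\[
	\int \left(|\upd\zeta|_{\check g}^2 + V\zeta^2\right)\upd\vol_{\check g}
	\geq \int \left(|\upd\zeta + \zeta\Xi|_{\check g}^2 + \delta\zeta^2\right)\upd\vol_{\check g}.
\]
So the operator is invertible, which gives existence, uniqueness and continuity.
Testing the equation with the negative part of $\phi$ shows $\phi \geq 0$.
At a minimum of $\phi$ we then have $1 \leq V\phi \leq c\phi$, which is the lower bound.
Testing with $\phi$ and using the Cauchy--Schwarz inequality gives $\int\phi^2\,\upd\vol_{\check g} \leq \delta^{-2}\vol_{\check g}(M) \leq c/\eps$.
Thus $\psi = W\phi$ satisfies $\psi \geq c^{-1}$ and $\|\psi\|_{L^2(g)} \leq c/\eps$.

We bound $\psi$ by Moser iteration.
For smooth $\zeta \geq 0$, the equation and \eqref{eq:V} give
\[
	\int\langle\upd\phi + \phi\Xi,\, \upd\zeta + \zeta\Xi\rangle_{\check g}\,\upd\vol_{\check g} \leq \int\zeta\,\upd\vol_{\check g}.
\]
Take $\zeta = \psi^{p-1}/W$ with $p \geq 2$, and put $w = \psi^{p/2}$.
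The right hand side is at most $c\int w^2\,\upd\vol_g$.
The integrand on the left is $W^{-2}$ times
\begin{align*}
	\langle\upd\psi - \psi\omega,\, \upd\psi^{p-1} - \psi^{p-1}\omega\rangle_{\check g}
	&= \tfrac{4(p-1)}{p^2}|\upd w|_{\check g}^2 - 2w\langle\upd w,\omega\rangle_{\check g} + w^2|\omega|_{\check g}^2 \\
	&\geq \tfrac1p W^{-2}|\upd w|_g^2 - p\kappa^2w^2.
\end{align*}
Since $1 \leq W \leq c/\eps$, we obtain $\int|\upd w|_g^2\,\upd\vol_g \leq cp^2\eps^{-3}\int w^2\,\upd\vol_g$.
The Sobolev inequality for $g$ now yields
\[
	\|\psi\|_{L^{pn/(n-1)}(g)} \leq (cp^2\eps^{-3})^{1/p}\,\|\psi\|_{L^p(g)},
\]
with $c$ independent of $p$.
We iterate this with $p_i = 2(\frac{n}{n-1})^i$, $i \geq 0$.
As $\sum 1/p_i = n/2$, the result is $\phi \leq \psi \leq c\,\eps^{-3n/2}\|\psi\|_{L^2(g)}$.
\end{proof}

We write $\Hs_g$ for the $(n-1)$-dimensional Hausdorff measure of a metric $g$.

\begin{Prop} \label{Prop:Metric}
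Let $f_t = \eps^{-1/2}\Theta_t^2$ and $\hat g_t = (\phi_te^{f_t})^{2/(n-1)}\check g_t$.
There are constants $a \in (0,n\tau)$ and $q > 0$ such that for all small $\eps$ and all $t$,
\begin{gather}
	\scal^{\hat g} > 0 \quad\text{on } \{|\Theta| \leq a\}, \label{eq:PSCband} \\
	\eps^{q}e^f\,\Hs_g \leq \Hs_{\hat g} \leq \eps^{-q}e^f\,\Hs_g. \label{eq:Area}
\end{gather}
\end{Prop}
\begin{proof}
We have $\Hs_{\hat g} = \phi e^f\Hs_{\check g}$, so \eqref{eq:Area} follows from the two preceding lemmas.
From $f = \eps^{3/2}u^2$, $|\upd u|_{\check g} \leq 1$ and $\Delta^{\check g}u = H/W$ we get $|\upd f|_{\check g} + |\Delta^{\check g}f| \leq c\sqrt\eps$.
The formula for a conformal change therefore gives
\begin{align*}
	(\phi e^f)^{2/(n-1)}\scal^{\hat g}
	&= \scal^{\check g} - 2\Delta^{\check g}(\log\phi + f) - \tfrac{n-2}{n-1}|\upd\log\phi + \upd f|_{\check g}^2 \\
	&\geq \scal^{\check g} - 2\phi^{-1}\Delta^{\check g}\phi - 2\Delta^{\check g}f - 2|\upd f|_{\check g}^2 \\
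	&\geq \scal^{\check g} - 2V - c\sqrt\eps
	\;=\; 4\delta - 2\Lambda\Theta^2 - c\sqrt\eps.
\end{align*}
It suffices to choose $a \in (0,n\tau)$ with $\Lambda a^2 \leq \delta$.
\end{proof}

\section{Mean convex domains for the deformed metrics} \label{Sec:Domains}
Away from the zero set of $\Theta$, the factor $e^f$ outgrows every power of $1/\eps$.
In this section we use that growth to confine a hypersurface to the band in \eqref{eq:PSCband}.

By a \emph{domain} we mean a compact smooth submanifold of codimension zero, possibly empty or disconnected.
It is \emph{mean convex} if its boundary has strictly positive mean curvature with respect to the outer normal, as Euclidean balls do.
An empty boundary is allowed.

\begin{Def}
Let $\sigma \in \{\pm 1\}$. A \emph{$\sigma$-domain at time $t$} is a domain $D \subseteq M$ that is mean convex for $\hat g_t$ and satisfies
\[
	\{\sigma\Theta_t \leq 0\} \subseteq \Int D, \qquad D \subseteq \{\sigma\Theta_t < a\}.
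\]
\end{Def}

We need the following standard facts, valid in all dimensions, see \cite{Giu} and \cite[Part III]{Mag}.
Suppose that a set $E$ of finite perimeter locally minimizes $\Per(E) - \int_E\mu$ for a smooth function $\mu$.
Then $E$ agrees up to a null set with the open set of points near which it has full measure, and we use this representative.
The blow-ups of $E$ at points of $\del E$ are perimeter minimizing cones, and such a cone is a half-space if it contains one.
Near a point where a blow-up is a half-space, $E$ is bounded by a smooth hypersurface of mean curvature $\mu$.
In particular, this is the case at every point of $\del E$ that is touched by a ball contained in $E$.

\begin{Prop} \label{Prop:Domains}
If $\eps$ is small enough, then for all $t \in [0,1]$ and both signs $\sigma$ there is a $\sigma$-domain at time $t$.
\end{Prop}
\begin{proof}
We only use \eqref{eq:Area} and the bounds on $|\Theta|$ and $|\upd\Theta|_g$. These do not see the sign of $\Theta$, so we may take $\sigma = 1$.
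Balls $B_r(x)$ refer to $g$.
Let $O$ be the union of the open balls $B_\eps(y)$ with $\Theta(y) \geq a$.
We take $\eps < a/4$ so small that for all $x \in \overline O$ the ball $B_{2\eps}(x)$ lies in $\{\Theta > a/2\}$.

The next choices may depend on $\eps$ and $t$.
By the isoperimetric inequality there is $\eta > 0$ such that $\eta\vol_{\hat g}(M) \leq 1$ and
\begin{equation} \label{eq:eta}
	\eta\vol_{\hat g}(F) \leq \tfrac12\Per_{\hat g}(F)
\end{equation}
for every set $F$ contained in a ball $B_{2\eps}(x)$.
Choose $r_0 > 0$ below the injectivity radius of $\hat g$ and so small that for each $x \in \{\Theta \leq 0\}$ we have $\Theta < \eps/2$ and $\Delta^{\hat g}\dist_{\hat g}(x,\cdot)^2 \leq 4n$ on the $\hat g$-ball of radius $r_0$ about $x$.
Let $h \geq 0$ be a smooth function with support in $\{\Theta < \eps\}$ and $h \geq 2n/r_0$ on $\{\Theta \leq \eps/2\}$.
By compactness and lower semicontinuity,
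\[
	\mathcal F(E) = \Per_{\hat g}(E) - \int_E(h+\eta)\,\upd\vol_{\hat g}
\]
has a minimizer $E$ among the sets of finite perimeter that are disjoint from $O$.

\emph{Step 1: $E$ has full measure near $\{\Theta \leq 0\}$.}
Let $B$ be one of the $\hat g$-balls just considered, with centre $x$, and let $Z$ be the $\hat g$-gradient of $\dist_{\hat g}(x,\cdot)^2/(2r_0)$.
Then $|Z|_{\hat g} \leq 1$ and $\div^{\hat g}Z \leq h$ on $B$, and $Z$ is the outer unit normal along $\del B$.
Submodularity of the perimeter and the divergence theorem give
\[
	\Per_{\hat g}(E \cup B) - \Per_{\hat g}(E) \leq \Per_{\hat g}(B) - \Per_{\hat g}(E \cap B) \leq \int_{B \setminus E}h\,\upd\vol_{\hat g}.
\]
So $\mathcal F(E \cup B) \leq \mathcal F(E) - \eta\vol_{\hat g}(B \setminus E)$, and $B \setminus E$ is a null set.

\emph{Step 2: $\Per_{\hat g}(E) \leq c\,\eps^{-q-1}$.}
By the coarea formula, $\Theta$ has a regular value $s \in (\eps,2\eps)$ with $\Hs_g(\{\Theta = s\}) \leq c/\eps$.
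On this level set $f \leq 4$.
The competitor $\{\Theta \leq s\}$ contains the support of $h$.
Hence $\Per_{\hat g}(E) \leq \Hs_{\hat g}(\{\Theta = s\}) + 1$, and the claim follows from \eqref{eq:Area}.

\emph{Step 3: $E$ has measure zero near $\overline O$.}
Let $x \in \overline O$, $B_r = B_r(x)$ and $m(r) = \vol_g(E \cap B_r)$.
The ball $B_{2\eps}$ contains a ball of radius $\eps$ that lies in $O$.
So the complement of $E$ fills a definite fraction of $B_{2\eps}$.
The relative isoperimetric inequality, \eqref{eq:Area} and Step 2 then yield
\begin{equation} \label{eq:Small}
	m(2\eps)^{(n-1)/n} \leq c\Per_g(E;B_{2\eps}) \leq c\,\eps^{-2q-1}\exp\left(-\frac{a^2}{4\sqrt\eps}\right).
\end{equation}
Comparing $E$ with $E \setminus B_r$ shows, for almost all $r < 2\eps$,
\[
	\Per_{\hat g}(E \cap B_r) \leq 2\Hs_{\hat g}(E \cap \del B_r) + \eta\vol_{\hat g}(E \cap B_r).
\]
The last term can be absorbed by \eqref{eq:eta}.
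Since $|\upd f|_g \leq c\,\eps^{-1/2}$, the oscillation of $f$ on $B_{2\eps}$ is at most $c\sqrt\eps$.
So the isoperimetric inequality and \eqref{eq:Area} give
\[
	m(r)^{(n-1)/n} \leq c\Per_g(E \cap B_r) \leq c\,\eps^{-2q}m'(r).
\]
If $m(\eps) > 0$, integration over $[\eps,2\eps]$ leads to $m(2\eps)^{1/n} \geq \eps^{2q+1}/c$.
This contradicts \eqref{eq:Small} once $\eps$ is below a threshold that does not depend on $t$ or $x$.
Thus $m(\eps) = 0$.

By Step 3, the set $E$ minimizes $\mathcal F$ without constraint near each of its boundary points.
Its open representative contains $\{\Theta \leq 0\}$ and is contained in $\{\Theta < a\}$.
Wherever $\del E$ is touched by a ball from inside, it is smooth with mean curvature $h + \eta \geq \eta$.
Lemma \ref{Lem:Smoothing} now provides the required domain.
\end{proof}

\section{Folding a path of initial data sets into a hypersurface} \label{Sec:Fold}
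We fix $\eps$ such that Propositions \ref{Prop:Metric} and \ref{Prop:Domains} apply, and assemble the psc bands into one closed manifold.
The tool for this is the doubling construction of Gromov and Lawson \cite{GL80a}, in the local form proved by Bär and Hanke \cite[Sec.~3]{BH}:
a psc metric on a compact manifold with mean convex boundary can be changed, within any given neighbourhood of the boundary, into a psc metric whose double is smooth.

\begin{Thm} \label{Thm:Fold}
If $C^+ = C^-$, then there is a connected domain $X \subseteq M \times \R$ whose boundary is the disjoint union of a slice $M \times \{b\}$ and a closed manifold $N$ that admits a psc metric.
\end{Thm}
\begin{proof}
For a fixed domain, being a $\sigma$-domain at time $t$ is an open condition on $t$.
By Proposition \ref{Prop:Domains} and the Lebesgue number lemma, there is a finite set $\mathcal D$ of domains with the following property.
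For every sufficiently short interval $J \subseteq [0,1]$ and each $\sigma$, some member of $\mathcal D$ is a $\sigma$-domain at all times in $J$.
For every ordered pair $D,D' \in \mathcal D$ with disjoint boundaries, fix a smooth function $\beta_{D,D'} \colon M \to [0,1]$ that is $0$ near $\del D$ and $1$ near $\del D'$.

Only now do we choose a large even number $L$, and we put $t_i = i/L$.
For $0 \leq i \leq L$ let $D_i \in \mathcal D$ be a $(-1)^i$-domain at all times in $[t_{i-1},t_{i+1}] \cap [0,1]$.
As $\Theta_0 > a$ and $\Theta_1 < 0$ everywhere, we have $D_0 = \emptyset$ and $D_L = M$.

Let $1 \leq i \leq L$.
At time $t_i$ the domains $D_{i-1}$ and $D_i$ have opposite signs.
Hence their interiors cover $M$, and the boundary of each lies in the interior of the other.
So $N_i = D_{i-1} \cap D_i$ is a domain with
\[
	\del N_i = \del D_{i-1} \sqcup \del D_i, \qquad N_i \subseteq \{|\Theta_{t_i}| < a\}.
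\]
We equip it with the metric
\[
	h_i = (1-\beta)\,\hat g_{t_{i-1}} + \beta\,\hat g_{t_i}, \qquad \beta = \beta_{D_{i-1},D_i}.
\]
The functions $\beta$ come from a finite list that does not depend on $L$.
Therefore $h_i - \hat g_{t_i} \to 0$ in $C^2$ as $L \to \infty$, uniformly in $i$.
By \eqref{eq:PSCband}, $\scal^{\hat g_t}(x)$ has a positive lower bound on the compact set $\{(x,t) : |\Theta_t(x)| \leq a\}$.
So all the $h_i$ are psc on $N_i$ when $L$ is large.

Both $(N_i,h_i)$ and $(N_{i+1},h_{i+1})$ contain a collar of $\del D_i$ in $(D_i,\hat g_{t_i})$, and this boundary is mean convex.
Gluing $N_i$ to $N_{i+1}$ along $\del D_i$ is thus a doubling near the seam.
Applying the doubling deformation in the same way on both sides of each seam, we obtain a psc metric on the closed manifold
\[
	N = N_1 \cup_{\del D_1} N_2 \cup_{\del D_2} \dots \cup_{\del D_{L-1}} N_L.
\]

It remains to embed $N$.
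Put $X_i = D_i$ for even $i$ and $X_i = M \setminus \Int D_i$ for odd $i$.
For odd $i$ we have $X_i \subseteq \Int X_{i \pm 1}$.
For all $i \geq 1$, the closure of the symmetric difference of $X_{i-1}$ and $X_i$ is $N_i$.
Hence the boundary of
\[
	X = \bigcup_{i=0}^L X_i \times [i,i+1] \subseteq M \times \R
\]
consists of the slice $M \times \{L+1\}$, the horizontal pieces $N_i \times \{i\}$ and the vertical cylinders $\del D_i \times [i,i+1]$ joining these pieces.
After rounding the corners, $X$ is a domain with boundary $M \sqcup N$.
Finally, we discard the components of $X$ that do not contain the slice, together with their boundaries.
\end{proof}

\section{A counterexample in dimension four} \label{Sec:Four}
This section is independent of the previous constructions.
Its $4$-manifolds are closed, connected and oriented unless stated otherwise.
We first show that a psc summand can be used repeatedly.

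\begin{Lem} \label{Lem:Reuse}
Let $P$ and $Y$ be $4$-manifolds such that $P$ and $P \,\#\, Y$ admit psc metrics.
Then $C^+ = C^-$ in $\DEC(P \,\#\, mY)$ for every $m \geq 1$.
\end{Lem}
\begin{proof}
Choose $m$ disjoint coordinate discs $\{|x| \leq 5\}$ in $P$.
Form $M = P \,\#\, mY$ by replacing each inner disc $\{|x| \leq 1\}$ with a punctured copy $Y_i$ of $Y$.
Then $M$ consists of the $Y_i$, the necks $U_i = \{1 \leq |x| \leq 5\} = S^3 \times [1,5]$ and the remaining part $P^\circ$ of $P$.
Call a metric \emph{cylindrical} on $U_i$ if it equals $g_{S^3} + \upd r^2$ there, with $g_{S^3}$ the unit round metric.

The Gromov--Lawson construction \cite{GL80b} deforms a psc metric near finitely many points so that it contains capped round cylinders of a common small radius and of any length.
After rescaling and applying the disc theorem, we can make these cylinders coincide with prescribed necks.
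We apply this to $P$ and to $P \,\#\, Y$, and extend the resulting metrics arbitrarily over the missing $Y_l$.
This gives metrics $g_0,\dots,g_m$ on $M$ such that
\begin{itemize}
	\item $g_0$ is cylindrical on all necks and psc on $P^\circ$;
	\item for $i \geq 1$, $g_i$ is cylindrical on all $U_l$ with $l \neq i$ and psc on $P^\circ \cup U_i \cup Y_i$.
\end{itemize}
Choose $\theta_* \in (0,\pi/2)$ with $\scal^g + 12\tan^2\theta_* > 0$ for all $g$ in the convex hull of $g_0,\dots,g_m$.
Fix a smooth function $\beta \colon [1,5] \to [0,1]$ that is $0$ near $1$, is $1$ near $5$ and satisfies $|\beta'| \leq 1/\pi$.
Given numbers $\theta_0,\dots,\theta_m \in [-\theta_*,\theta_*]$, let $\theta$ be the function that equals $\theta_0$ on $P^\circ$, $\theta_i$ on $Y_i$ and $(1-\beta)\theta_i + \beta\theta_0$ on $U_i$.
For the pair $(g,\tan(\theta)g)$, condition \eqref{eq:PureTrace} reads
\[
	\scal^g + 12\tan^2\theta > 6(1+\tan^2\theta)\,|\upd\theta|.
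\]
It always holds on a cylindrical neck, because there $\scal^g = 6$ and $|\upd\theta| < 1$.
On a region where $\theta$ is constant, it holds if $g$ is psc there, or if $\theta = \pm\theta_*$ and $g$ is in the convex hull.

Start with $g = g_0$ and $\theta_0 = \dots = \theta_m = -\theta_*$.
For $i = 1,\dots,m$ in turn, perform the following moves.
\begin{enumerate}
	\item Deform $g$ linearly from $g_0$ to $g_i$.
	\item Raise $\theta_0$ and $\theta_i$ together from $-\theta_*$ to $\theta_*$.
	\item Deform $g$ linearly back to $g_0$.
	\item If $i < m$, lower $\theta_0$ alone to $-\theta_*$.
\end{enumerate}
During the first three moves, $\theta$ is constant on $P^\circ \cup U_i \cup Y_i$ and the other necks are cylindrical.
During the fourth, all necks are cylindrical and $P^\circ$ is psc.
So the path stays in $\DEC(M)$. It leads from $(g_0,-\tan(\theta_*)g_0)$ to $(g_0,\tan(\theta_*)g_0)$.
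\end{proof}

To rule out psc metrics we rely on the following result, which is \cite[Thm.~1.4]{BLM}. The order of the surgeries is the one given in its proof.

\begin{Thm}[Bamler--Li--Mantoulidis] \label{Thm:BLM}
Every closed oriented psc $4$-manifold arises from a possibly disconnected closed oriented $4$-orbifold with isolated singularities and $b_1 = 0$ by $0$-surgeries, followed by ordinary $1$-surgeries.
The $0$-surgeries may take place at orbifold points, in which case the cross-section of the neck is a spherical space form.
\end{Thm}

A group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups surjects onto $\Z$.

\begin{Lem} \label{Lem:Euler}
Let $M$ be a psc $4$-manifold whose fundamental group $\pi$ is locally indicable.
Let $\mathbb L$ be a one-dimensional rational representation of $\pi$, and put $b_i(\pi;\mathbb L) = \dim H_i(\pi;\mathbb L)$. Then
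\[
	\chi(M) \geq 2\bigl(b_0(\pi;\mathbb L) - b_1(\pi;\mathbb L) + b_2(\pi;\mathbb L)\bigr).
\]
\end{Lem}
\begin{proof}
Let $M'$ be the manifold obtained in Theorem \ref{Thm:BLM} after the $0$-surgeries, and let $s$ be the number of $1$-surgeries.
Then $M'$ is connected and is glued, along spherical space forms, from compact connected pieces with $b_1 = 0$.
Dividing $\pi_1(M')$ by the normal closure of the fundamental groups of the pieces leaves the fundamental group of the gluing graph.
This is a free group $F_r$, and $r = b_1(M')$ because the pieces have finite first homology.
So $\chi(M') \geq 2 - 2r$, and
\[
	\chi(M) = \chi(M') + 2s \geq 2(1-r+s).
\]
The group $\pi$ is the quotient of $\pi_1(M')$ by $s$ relations.
The fundamental group of a piece has a finitely generated image in $\pi$ with finite abelianization.
By local indicability this image is trivial.
Hence $\pi$ is the quotient of $F_r$ by $s$ relations.
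The presentation complex $K$ has $\chi(K) = 1-r+s$, and this number can be computed with coefficients in $\mathbb L$.
The claim follows since $H_i(K;\mathbb L) \to H_i(\pi;\mathbb L)$ is bijective for $i \leq 1$ and surjective for $i = 2$.
\end{proof}

We will apply this to free powers of the group
\[
	\Gamma = \bigl\langle x_1,\dots,x_6,y,z \bigm| [x_i,x_l] = [y,z] = 1,\; yx_iy^{-1} = x_i^2,\; zx_iz^{-1} = x_i^{15} \bigr\rangle.
\]
It maps onto $\Z[\frac1{30}]^6 \rtimes \Z^2$, where the generators of $\Z^2$ act by multiplication with $2$ and $15$, and this map is an isomorphism.
Indeed, it is injective on $T = \langle x_1,\dots,x_6\rangle \cong \Z^6$.
The normal closure of $T$ is the increasing union of the conjugates $(yz)^{-l}T(yz)^l$, $l \geq 0$, and the quotient by it is $\Z^2$.
As an extension of $\Z^2$ by a torsion-free abelian group, $\Gamma$ is locally indicable.

\begin{Lem} \label{Lem:Y}
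There are a $4$-manifold $Y$ with $\pi_1(Y) \cong \Gamma$ and $\chi(Y) = 28$, and a simply connected psc $4$-manifold $P$, such that $P \,\#\, Y$ admits a psc metric.
\end{Lem}
\begin{proof}
Let $S$ be the symmetric square of a Riemann surface of genus $3$.
This is a smooth complex surface with $\pi_1(S) = \Z^6$ and $\chi(S) = \frac12((-4)^2 - 4) = 6$.
(Symmetric squares are a known source of $4$-manifolds with free abelian fundamental group and small Euler characteristic, cf.~\cite{KL}.)
Let $Y$ be obtained from $S \,\#\, 2(S^1 \times S^3)$ by surgery on $13$ circles representing the relations that involve $y$ or $z$.
Then $\pi_1(Y) = \Gamma$ and $\chi(Y) = 6 - 4 + 26 = 28$.

Let $\xi \in H_4(\Gamma;\Z)$ be the image of the fundamental class of $Y$.
Since $Y$ is bordant to $S$ over $B\Gamma$, the class $\xi$ comes from $H_4(T;\Z) = \Lambda^4\Z^6$.
Conjugation by $y$ and by $z$ restricts on $T$ to multiplication by $2$ and by $15$.
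Inner automorphisms act trivially on homology, so $\xi = 2^4\xi$ and $\xi = 15^4\xi$.
The first equation says $15\xi = 0$, and then the second gives $\xi = 0$.

Kreck's stable classification \cite[Thm.~C]{Kr} implies the following.
Suppose that two $4$-manifolds with fundamental group $\Gamma$ have non-spin universal covers, equal signatures and equal fundamental classes in $H_4(\Gamma;\Z)$.
Then they become diffeomorphic after adding suitable numbers of copies of $S^2 \times S^2$ to each.

Let $P_0$ be a non-empty connected sum of copies of $\CP^2$ and $\overline{\CP}{}^2$ such that $P_0 \,\#\, Y$ has signature zero.
Let $Q$ be obtained from $\CP^2 \,\#\, \overline{\CP}{}^2 \,\#\, 8(S^1 \times S^3)$ by surgery on circles representing all the relations of $\Gamma$.
Then $Q$ is psc by the surgery theorem and has signature zero.
Its class in $H_4(\Gamma;\Z)$ comes from a free group and hence vanishes.
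So Kreck's theorem applies to $P_0 \,\#\, Y$ and $Q$, and we may take $P = P_0 \,\#\, l(S^2 \times S^2)$ for large $l$.
\end{proof}

\begin{Prop} \label{Prop:Example}
Let $Y$ and $P$ be as in Lemma \ref{Lem:Y}, and let $m \geq \chi(P)/2$.
Then $M = P \,\#\, mY$ satisfies $C^+ = C^-$, but $M$ is not homotopy equivalent to a closed psc manifold.
\end{Prop}
\begin{proof}
The first assertion is Lemma \ref{Lem:Reuse}.
For the second, let $\mathbb L = \Q$ with the $x_i$ acting trivially, $y$ acting by $2^{-2}$ and $z$ acting by $15^{-2}$.
On
\[
	H_p\bigl(\Z[\tfrac1{30}]^6;\mathbb L\bigr) = \Lambda^p\Q^6 \otimes \mathbb L
\]
the elements $y$ and $z$ act by the scalars $2^{p-2}$ and $15^{p-2}$.
The homology of $\Z^2$ with these coefficients vanishes in all degrees unless $p = 2$.
The Hochschild--Serre spectral sequence thus gives
\[
	b_0(\Gamma;\mathbb L) = b_1(\Gamma;\mathbb L) = 0, \qquad b_2(\Gamma;\mathbb L) = \tbinom62 = 15.
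\]
The group $\pi = \pi_1(M)$ is the free product of $m$ copies of $\Gamma$.
It is locally indicable by the Kurosh subgroup theorem.
Let each factor act on $\mathbb L$ as above.
By the Mayer--Vietoris sequence, $b_0(\pi;\mathbb L) = 0$, $b_1(\pi;\mathbb L) = m-1$ and $b_2(\pi;\mathbb L) = 15m$.
So by Lemma \ref{Lem:Euler}, a psc $4$-manifold with fundamental group $\pi$ has Euler characteristic at least $28m+2$.
But $\chi(M) = \chi(P) + 26m \leq 28m$.
\end{proof}

\section{The positive scalar curvature criterion for initial data sets} \label{Sec:Main}
It remains to pass from the hypersurface $N$ of Theorem \ref{Thm:Fold} to $M$.
In dimension three we use that, by \cite{GL83} and Perelman's work \cite{Pe}, a closed oriented psc $3$-manifold is a connected sum of spherical space forms and copies of $S^1 \times S^2$.
In particular its fundamental group is virtually free.
We need the converse also for non-orientable manifolds, and recall the argument.

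\begin{Lem} \label{Lem:Three}
A closed connected $3$-manifold $M$ with virtually free fundamental group admits a psc metric.
\end{Lem}
\begin{proof}
By the surgery theorem we may assume that $M$ is prime.
The two $S^2$-bundles over $S^1$ are psc, so let $M$ be irreducible.
Cut $M$ along a maximal, possibly empty, system of disjoint and pairwise non-parallel two-sided projective planes.
Let $Q$ be one of the pieces.
In $Q$ every sphere bounds a ball and every two-sided projective plane is parallel to a boundary component.
By the projective plane theorem \cite[Ch.~4]{He}, the boundary components generate $\pi_2(Q)$ as a $\pi_1(Q)$-module.

Let $\hat Q$ be a component of the orientation cover of $Q$, with balls attached to its boundary spheres.
Then $\pi_2(\hat Q) = 0$.
The group $\pi_1(\hat Q)$ embeds into $\pi_1(M)$ and is thus virtually free, so $\hat Q$ is not aspherical.
Hence $\pi_1(Q)$ is finite.
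If $Q$ is orientable, then $Q = M$ is a spherical space form \cite{Pe}.
Otherwise $Q \cong \RP^2 \times [0,1]$, by the theorems of Epstein \cite[Ch.~9]{He} and Livesay \cite{Li} and the Poincaré conjecture.
In that case all pieces are of this form, and $M \cong \RP^2 \times S^1$ is psc.
\end{proof}

\begin{Thm}[Main Theorem] \label{Thm:Main}
Let $M$ be a closed connected manifold of dimension $n \geq 2$.
\begin{enumerate}
	\item[(i)] If $n \neq 4$, then $C^+ = C^-$ if and only if $M$ admits a psc metric.
	\item[(ii)] If $n = 4$ and $C^+ = C^-$, then $M \,\#\, l(S^2 \times S^2)$ admits a psc metric for some $l \geq 0$.
	\item[(iii)] There is a closed connected oriented $4$-manifold with $C^+ = C^-$ that is not homotopy equivalent to any closed psc manifold.
\end{enumerate}
\end{Thm}
\begin{proof}
Part (iii) is Proposition \ref{Prop:Example}.
If $g$ is psc, then \eqref{eq:PureTrace} holds for every constant $\tau$, so $C^+ = C^-$.
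Assume conversely that $C^+ = C^-$, and let $X$ be the cobordism from $M$ to the psc manifold $N$ given by Theorem \ref{Thm:Fold}.
The projection $r \colon X \to M$ is a retraction, and $TX \cong r^*TM \oplus \R$.

\emph{The case $n \leq 3$.}
Let $M'$ be a component of the orientation cover of $M$.
The preimage of $X$ in $M' \times \R$ is an oriented cobordism over $M'$ between $M'$ and a cover of $N$.
So some closed connected oriented psc manifold $N'$ maps to $M'$ with non-zero degree.
If $n = 2$, then $N'$ is a sphere. Hence so is $M'$, and $M$ is psc.
If $n = 3$, then $\pi_1(N')$ is virtually free, so $H_3(\pi_1(N');\Q) = 0$.
Therefore $N'$ has no map of non-zero degree to a closed oriented aspherical $3$-manifold, and $M'$ has no aspherical prime summand.
It follows that $\pi_1(M')$ is a free product of finite groups and infinite cyclic groups.
Thus $\pi_1(M)$ is virtually free, and Lemma \ref{Lem:Three} applies.

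\emph{The case $n \geq 4$.}
Put $p = 1$ if $n = 4$ and $p = 2$ if $n \geq 5$.
Since $2(p+1) \leq \dim X$, surgery below the middle dimension \cite[Thm.~1.2]{Wa70} in the interior of $X$ makes $r$ a $(p+1)$-connected map, while $TX$ stays stably isomorphic to $r^*TM$.
As $r$ is still a retraction, the inclusion $M \to X$ then induces isomorphisms on $\pi_i$ for $i \leq p$.
Since $p \leq \dim X - 4$, the cobordism $X$ has a handle decomposition relative to $M$ without handles of index $\leq p$ \cite{Wa71}.
Read from the side of $N$, a handle of index $\lambda$ effects a surgery of codimension $\lambda$.
For $n \geq 5$, the manifold $M$ thus arises from $N$ by surgeries of codimension at least $3$, and it is psc.

For $n = 4$, the same reasoning shows that the level above the $2$-handles is psc.
These handles are attached along null-homotopic circles, because $\pi_1(M) \to \pi_1(X)$ is injective.
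So this level is a connected sum of $M$ with $S^2$-bundles over $S^2$.
If the universal cover of $M$ is spin, then so is that of $X$, and all these bundles are trivial.
Otherwise $w_2(M)$ is non-zero on some map $S^2 \to M$.
Moving a trivial circle across this sphere interchanges its two framings, so the bundles may again be taken to be trivial.
\end{proof}

Let $\mathcal I^{\geq}(M)$ be the space of initial data sets with $\rho \geq |j|$, and let $\mathcal I^{\geq}_{\mathrm{CMC}}(M)$ be the subspace where $\tr k$ is constant.
Gicquaud and Glöckle \cite[Sec.~1]{GG} ask whether the inclusion of this subspace is a weak homotopy equivalence.
In general it is not.

\begin{Cor} \label{Cor:CMC}
For the manifold $M$ of Proposition \ref{Prop:Example}, the map $\pi_0(\mathcal I^{\geq}_{\mathrm{CMC}}(M)) \to \pi_0(\mathcal I^{\geq}(M))$ is not injective.
\end{Cor}
\begin{proof}
For a large constant $\tau$, the pairs $(g,\pm\tau g)$ are connected in $\DEC(M)$.
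A path between them in $\mathcal I^{\geq}_{\mathrm{CMC}}(M)$ would contain a pair with $\tr k = 0$, whose metric has non-negative scalar curvature.
As $M$ admits no psc metric, this metric would be Ricci-flat by Bourguignon's theorem.
Then $\pi_1(M)$ would be virtually abelian by the Cheeger--Gromoll theorem (see \cite{Be} for both).
But its subgroup $\Gamma$ is not virtually abelian.
\end{proof}

\appendix
\section{Smoothing of mean convex sets}
The following lemma is a version of Gromov's mean convex smoothing \cite{Gr14}; see also \cite[Sec.~3]{BZ}.
We prove the form used above by Richberg's method of regularized maxima.

\begin{Lem} \label{Lem:Smoothing}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n \geq 2$.
Let $E \subseteq M$ be open, $K \subseteq E$ compact and $\eta > 0$.
Suppose that near every point of $\del E$ that is touched by a ball contained in $E$, the set $E$ is bounded by a smooth hypersurface of mean curvature at least $\eta$.
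Then there is a mean convex domain $D$ with $K \subseteq \Int D$ and $D \subseteq E$.
\end{Lem}
\begin{proof}
If $E$ is empty or all of $M$, take $D = E$.
Otherwise let $d = \dist(\cdot,M \setminus E)$.
Choose $s > 0$ such that $d > 3s$ on $K$, the injectivity radius exceeds $3s$, and $3s\max|\ric| \leq \eta/4$.
Put $Z = \{s \leq d \leq 3s\}$.
Call a smooth function \emph{admissible} if its Hessian has positive trace on every tangent hyperplane.
Regular level sets of such a function have positive mean curvature in the direction of its gradient.

We first construct support functions for $d$.
Let $x \in Z$, and let $\gamma$ be a shortest geodesic from $M \setminus E$ to $x$, starting at $y \in \del E$.
By assumption, $\del E$ is smooth near $y$.
Bend it outwards to a small hypersurface $\Sigma \subseteq M \setminus E$ through $y$ whose second fundamental form at $y$ is that of $\del E$ minus $\frac{\eta}{2(n-1)}g$.
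The index form of $\gamma$ with respect to $\del E$ is non-negative, so the one with respect to $\Sigma$ is positive definite.
Thus $\Sigma$ has no focal point on $\gamma$, including $x$.
Its normal exponential map defines a smooth signed distance function $d_x$ near $\gamma$, with $d_x \geq d$ near $x$ and equality at $x$.
The Riccati inequality gives
\[
	\Delta d_x(x) \leq -\eta/2 + 3s\max|\ric| \leq -\eta/4.
\]
Moreover, $d_x \leq \dist(y,\cdot)$ near $x$ with equality at $x$.
Hence $\nabla^2d_x \leq bg$ at $x$, for a constant $b > 0$ that does not depend on $x \in Z$.

Write a unit vector at $x$ as $\nu = \cos(\alpha)\nabla d_x + \sin(\alpha)e$, with $e$ a unit vector orthogonal to $\nabla d_x$.
Since $\nabla d_x$ lies in the kernel of $\nabla^2d_x$,
\begin{align*}
	\tr_{\nu^\perp}\nabla^2d_x
	&= \cos^2(\alpha)\,\Delta d_x + \sin^2(\alpha)\bigl(\Delta d_x - \nabla^2d_x(e,e)\bigr) \\
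	&\leq -\tfrac\eta4\cos^2\alpha + (n-2)b\sin^2\alpha.
\end{align*}
Fix $\lambda > (n-2)b$. At $x$ we obtain
\[
	\tr_{\nu^\perp}\nabla^2e^{-\lambda d_x} \geq \lambda e^{-\lambda d_x}\Bigl(\bigl(\lambda - (n-2)b\bigr)\sin^2\alpha + \tfrac\eta4\cos^2\alpha\Bigr) > 0.
\]
So at every point of $Z$, the function $F = e^{-\lambda d}$ is touched from below by an admissible function.

Choose $\mu > 0$ with $e^{-3\lambda s} + 2\mu < e^{-\lambda s}$.
Subtract a small multiple of $\dist(x,\cdot)^2$ from $e^{-\lambda d_x}$, and then add a much smaller constant.
This gives an admissible function $G_x$ on a small closed ball $\overline{B_x}$ about $x$ with
\[
	G_x(x) > F(x), \qquad G_x < F \text{ on } \del B_x, \qquad G_x \leq F + \mu.
\]
Finitely many of the open sets $\{G_x > F\} \subseteq B_x$ cover $Z$.
On $\{s < d < 3s\}$ let $G$ be the regularized maximum \cite[Sec.~I.5.E]{De} of the corresponding functions $G_x$, each used on its own ball.
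Recall that the regularized maximum is a smooth convex function whose partial derivatives are non-negative and sum to $1$.
It lies between the maximum and the maximum plus the regularization parameter.
An argument that is below the maximum by more than twice this parameter can be omitted.
For a small parameter, $G$ is therefore smooth and satisfies $F \leq G \leq F + 2\mu$.
It is admissible, because its Hessian is a convex combination of the $\nabla^2G_x$ plus a positive semidefinite form.

By Sard's theorem, $G$ has a regular value $v$ with $e^{-3\lambda s} + 2\mu < v < e^{-\lambda s}$.
Then $G > v$ near $\{d = s\}$ and $G < v$ near $\{d = 3s\}$.
So $D = \{d \geq 3s\} \cup \{G \leq v\}$ is a domain with boundary $\{G = v\}$, and it has the required properties.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} B.~Ammann and J.~Glöckle, \emph{Dominant energy condition and spinors on Lorentzian manifolds}, arXiv:2103.11032.
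\bibitem{BLM} R.~Bamler, C.~Li and C.~Mantoulidis, \emph{Decomposing 4-manifolds with positive scalar curvature}, Adv. Math. 430 (2023), arXiv:2206.09335.
\bibitem{BH} C.~Bär and B.~Hanke, \emph{Boundary conditions for scalar curvature}, in: Perspectives in Scalar Curvature, Vol.~2, World Scientific, 2023.
\bibitem{BGT} J.~Barrow, G.~Galloway and F.~Tipler, \emph{The closed-universe recollapse conjecture}, Mon. Not. R. Astron. Soc. 223 (1986).
\bibitem{Be} A.~Besse, \emph{Einstein Manifolds}, Springer, 1987.
\bibitem{BZ} Y.~Bi and J.~Zhu, \emph{Curvature-free effects from volume growth and ends-counting and their applications}, arXiv:2605.12403.
\bibitem{BW} S.~Brendle and Y.~Wang, \emph{On the spacetime positive energy theorem in arbitrary dimension}, arXiv:2604.18561.
\bibitem{CRZ} S.~Cecchini, D.~Räde and R.~Zeidler, \emph{Nonnegative scalar curvature on manifolds with at least two ends}, J. Topol. 16 (2023).
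\bibitem{De} J.-P.~Demailly, \emph{Complex Analytic and Differential Geometry}, online book, 2012.
\bibitem{GG} R.~Gicquaud and J.~Glöckle, \emph{On the topology of the space of vacuum initial data sets}, arXiv:2609.39987.
\bibitem{GT} D.~Gilbarg and N.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{Giu} E.~Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}, Birkhäuser, 1984.
\bibitem{Gl1} J.~Glöckle, \emph{On the space of initial values strictly satisfying the dominant energy condition}, Math. Ann. 388 (2024), arXiv:1906.00099.
\bibitem{Gl2} J.~Glöckle, \emph{An enlargeability obstruction for spacetimes with both big bang and big crunch}, arXiv preprint, November 2021.
\bibitem{Gr14} M.~Gromov, \emph{Plateau--Stein manifolds}, Cent. Eur. J. Math. 12 (2014).
\bibitem{Gr19} M.~Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.
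\bibitem{GL80a} M.~Gromov and H.~B.~Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. 111 (1980).
\bibitem{GL80b} M.~Gromov and H.~B.~Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980).
\bibitem{GL83} M.~Gromov and H.~B.~Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IHÉS 58 (1983).
\bibitem{He} J.~Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.
\bibitem{KL} P.~Kirk and C.~Livingston, \emph{The Hausmann--Weinberger 4-manifold invariant of abelian groups}, Proc. Amer. Math. Soc. 133 (2005).
\bibitem{Kr} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999).
\bibitem{Li} G.~R.~Livesay, \emph{Involutions with two fixed points on the three-sphere}, Ann. of Math. 78 (1963).
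\bibitem{MWXYZ} Q.~Ma, J.~Wang, Z.~Xie, G.~Yu and B.~Zhu, \emph{Positive scalar curvature and higher $\hat A$-genera}, arXiv:2612.11678.
\bibitem{Mag} F.~Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.
\bibitem{Pe} G.~Perelman, \emph{Ricci flow with surgery on three-manifolds}, arXiv:math/0303109, and \emph{Finite extinction time for the solutions to the Ricci flow on certain three-manifolds}, arXiv:math/0307245.
\bibitem{Ra} D.~Räde, \emph{Scalar and mean curvature comparison via $\mu$-bubbles}, arXiv:2104.10120.
\bibitem{SY79} R.~Schoen and S.-T.~Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979).
\bibitem{SY81} R.~Schoen and S.-T.~Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. 79 (1981).
\bibitem{Wa70} C.~T.~C.~Wall, \emph{Surgery on Compact Manifolds}, Academic Press, 1970.
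\bibitem{Wa71} C.~T.~C.~Wall, \emph{Geometrical connectivity. I}, J. London Math. Soc. (2) 3 (1971).
\end{thebibliography}

\end{document}
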